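# A short proof that approximate rings have locally compact models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupiński proved that every approximate subring has a locally compact model. His main theorem says that if $H$ is the additive connected component of the ring $\bar R$ generated by a definable approximate subring, then $H+\bar RH$ is the ring connected component. We give a short, self-contained proof, in which the technical core of the original argument is replaced by the identity $(a-c)(b+d)=ab-cd+ad-cb$. The proof also shows that the ring component equals $H+HH$, and so is type-definable over every parameter set.

## 1. Introduction

### Setting

Rings are associative, but need not be commutative or unital. We write $YZ=\{yz:y\in Y,\ z\in Z\}$, with no sums taken, and $nY$ for the $n$-fold sumset. A set $Y$ is *symmetric* if $0\in Y=-Y$.

Let $X$ be a symmetric subset of a ring, and let $R=\langle X\rangle$ be the subring it generates. Then $X$ is an *approximate subring* if $XX\cup 2X\subseteq F+X$ for some finite $F\subseteq R$. Put $X_0=X$ and $X_{n+1}=X_nX_n+2X_n$, so that $R=\bigcup_n X_n$. We assume that $X$ is *0-definable* in a structure $M$: each $X_n$, and the restrictions of $+$ and $\cdot$ to it, are definable without parameters. This covers every abstract approximate subring, by taking $M=R$ with all relations named.

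Fix a $\kappa$-saturated, strongly $\kappa$-homogeneous $\mathfrak C\succ M$, where $\kappa$ is an uncountable strong limit cardinal larger than $M$ and its language. *Small* sets and *bounded* indices are those of size less than $\kappa$. Bars denote interpretations in $\mathfrak C$, except that $\bar R=\bigcup_n\bar X_n$. By saturation, images under definable maps commute with small directed intersections of definable sets. In particular, such images preserve type-definability.

Let $A\subseteq\mathfrak C$ be small. A set is *$A$-invariant* if it is preserved by $\operatorname{Aut}(\mathfrak C/A)$. The smallest $A$-type-definable and the smallest $A$-invariant additive subgroup of $\bar R$ of bounded index are denoted by $(\bar R,+)^{00}_A$ and $(\bar R,+)^{000}_A$, when they exist. The components $\bar R^{00}_A$ and $\bar R^{000}_A$ are defined in the same way with two-sided ideals.

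A *locally compact model* of $X$ is a homomorphism $f$ from $R$ to a locally compact Hausdorff ring such that $f(X)$ is relatively compact and $f^{-1}(U)\subseteq X_n$ for some $n$ and some neighbourhood $U$ of $0$. It is *definable* if, whenever $C\subseteq U$ with $C$ compact and $U$ open, some $Y$ definable in $M$ satisfies $f^{-1}(C)\subseteq Y\subseteq f^{-1}(U)$.

### Previous results

Write $H=(\bar R,+)^{00}_A$. Ring components were introduced by Gismatullin, Jagiella and Krupiński [GJK]. For definable rings, Krupiński and T. Rzepecki [KR] proved that $\bar R^{00}_A=H+\bar RH$ in positive characteristic, and that $\bar R^{00}_A=H+\bar RH+\bar RH$ in the unital case.

The general result is due to Krupiński [K, Theorem 4.1]:

> $H+\bar RH=\bar R^{000}_A$. If moreover $R\subseteq\operatorname{dcl}(A)$, then $\bar R^{00}_A$ exists and equals $\bar R^{000}_A=H+\bar XH$.

He deduced that $X$ has a universal definable locally compact model, with $f^{-1}(U)\subseteq 4X+X\cdot 4X$ for some neighbourhood $U$ of $0$ [K, Corollary 4.11]. This is the main tool in the structure theory of Krupiński and Machado [KM]. A footnote to [KM, Fact 1.7] announces an improvement to $4X+X\cdot 2X$ in forthcoming work of Krupiński and M. Rzepecki. The only proof of the general theorem that I know of is the one in [K].

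### Results

**Theorem 1.** *For every small $A\subseteq\mathfrak C$, the components $H=(\bar R,+)^{00}_A$ and $\bar R^{00}_A$ exist, $H\subseteq 4\bar X$, and*
$$\bar R^{00}_A=\bar R^{000}_A=H+\bar RH=H+\bar XH=H+HH=H+\bar X(H\cap 2\bar X).$$

**Corollary 2.** *The quotient map $h:R\to\bar R/\bar R^{00}_M$ is a definable locally compact model of $X$, and $h^{-1}(U)\subseteq 4X+X\cdot 2X$ for some neighbourhood $U$ of $0$. Every definable locally compact model of $X$ factors through $h$ by a unique continuous homomorphism.*

These statements contain those of [K]. They also remove the hypothesis $R\subseteq\operatorname{dcl}(A)$, add the formula $H+HH$, and give the announced bound $4X+X\cdot2X$. I claim no priority for that bound.

### What is simpler

The core of [K] is its Lemma 4.8, which says that the intersection of the sets $H+\bar RK$, over suitable subgroups $K$ of bounded index, is a group. Its proof minimises a doubly indexed family of packing numbers, splits into cases according to the coset-independence of certain kernels, and reaches a contradiction through a compactness argument.

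We intersect the sets $H+KK$ instead. Since both factors can now be shrunk, both cross terms of a product can be pushed into $H$, and the group property follows in a few lines of algebra. The symmetry also removes the need for a separate result comparing left and two-sided ideals. The surrounding strategy, to intersect over $K$ and then use the minimality of $H$, is Krupiński's.

Granting the facts about additive groups that [K] imports, Sections 2 and 3 are the whole proof of Krupiński's theorem. Those facts rest on the Massicot–Wagner theorem [MW], Massicot's thesis [Ma], and results of [KP, HKP, KR]. Section 4 proves them directly. Apart from basic model theory, topology and Hilbert space theory, the only result we quote is the classical existence of invariant measures on abelian groups. Section 5 is the routine passage to Corollary 2.

## 2. The ring argument

In this section $R$ is an arbitrary ring.

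**Proposition 3.** *Let a group $\Gamma$ act on $R$ by ring automorphisms. Suppose that $H$ is the smallest $\Gamma$-invariant additive subgroup of index less than $\kappa$. Put $\lambda=[R:H]+\aleph_0$, let $\mathcal K$ be the family of all additive subgroups of $R$ of index at most $2^\lambda$, and set*
$$J=\bigcap_{K\in\mathcal K}(H+KK).$$
*Then $J$ is a two-sided ideal, and $J=H+HH=H+RH$.*

*Proof.* Write $\equiv$ for congruence modulo $H$. The set $J$ is a $\Gamma$-invariant union of cosets of $H$, and $H\subseteq J\subseteq H+HH$. Since $(2^\lambda)^\lambda=2^\lambda$, the family $\mathcal K$ is closed under intersections of at most $\lambda$ members.

*Step 1: $J$ is an additive subgroup.* Let $u,v\in J$ and $K\in\mathcal K$. Write $u\equiv ab$ with $a,b\in K$. The group
$$K'=\{x\in K: ax\equiv 0,\ xb\equiv 0\}$$
is the kernel of a homomorphism $K\to(R/H)^2$, so $K'\in\mathcal K$. Write $v\equiv cd$ with $c,d\in K'$. Then
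$$(a-c)(b+d)=ab-cd+ad-cb\equiv u-v .$$
Thus $u-v\in H+KK$. As $K$ was arbitrary, $u-v\in J$.

*Step 2: $RH\cup HR\subseteq J$.* For each coset of $H$ outside $J$, choose $K\in\mathcal K$ such that $H+KK$ misses it. The intersection $K_0$ of the chosen groups belongs to $\mathcal K$ and satisfies $K_0K_0\subseteq J$. Write $R=T+K_0$ with $|T|\le 2^\lambda$.

By Step 1, $L=\{x\in R:Rx\cup xR\subseteq J\}$ is a $\Gamma$-invariant additive subgroup. It contains
$$K_1=\{x\in K_0: Tx\cup xT\subseteq H\},$$
because for $x\in K_1$ we have $Rx\subseteq Tx+K_0K_0\subseteq J$, and likewise $xR\subseteq J$. The index of $K_1$ is at most $2^\lambda\cdot\lambda^{2^\lambda}=2^{2^\lambda}<\kappa$. So $H\subseteq L$ by the minimality of $H$.

We now have $J\subseteq H+HH\subseteq H+RH\subseteq J$, so these sets are equal. Finally, $RJ\subseteq RH+(RH)H\subseteq RH+RH\subseteq J$, and symmetrically $JR\subseteq J$. ∎

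## 3. Proof of Theorem 1

We return to $R=\langle X\rangle$. Call a set *$D$-bounded* if finitely many additive translates of $D$ cover it. We need a standard covering lemma (cf. [K, Fact 2.1]).

**Lemma 4.** *Each $\bar X_n$ is $\bar X$-bounded. Hence $\bar R=E+\bar X$ for some countable $E\subseteq \bar R$.*

*Proof.* Work first in $R$. Sums of $X$-bounded sets are $X$-bounded, since $2X$ is. The set of $r\in R$ for which $rX$ is $X$-bounded contains $X$. It is a subring, because $(r-s)X\subseteq rX+sX$, and because $sX\subseteq F+X$ implies $rsX\subseteq rF+rX$. So every $rX$, and symmetrically every $Xr$, is $X$-bounded. The inclusion
$$(F+X)(F'+X)\subseteq FF'+FX+XF'+XX$$
now shows that products of $X$-bounded sets are $X$-bounded. By induction every $X_n$ is $X$-bounded, and this transfers to $\mathfrak C$. ∎

The other input concerns only addition. With $8\bar X$ in place of $4\bar X$, it is the known result used in [K, Facts 4.2 and 4.9]. We prove it in Section 4.

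**Proposition 5.** *There is a smallest $A$-invariant additive subgroup $H$ of $\bar R$ of bounded index. It is $A$-type-definable and contained in $4\bar X$. In particular, $H=(\bar R,+)^{000}_A=(\bar R,+)^{00}_A$.*

*Proof of Theorem 1.* Apply Proposition 3 to $\bar R$ and $\Gamma=\operatorname{Aut}(\mathfrak C/A)$. The ideal $J=H+HH=H+\bar RH$ has bounded index. It is $A$-type-definable, being the image of $H\times H\times H$ under $(x,y,z)\mapsto x+yz$. Every $A$-invariant ideal of bounded index contains $H$, and hence $J$. Therefore $J=\bar R^{000}_A=\bar R^{00}_A$.

Clearly $H+\bar X(H\cap 2\bar X)\subseteq H+\bar XH\subseteq J$. For the reverse inclusion, let $u\in J$ and take $E$ from Lemma 4. Using the definition of $J$, choose recursively $a_n,b_n$ with $u\equiv a_nb_n$, both lying in the group
$$\{y\in H: Ey\subseteq H\text{ and }a_iy\in H\text{ for all }i<n\}\in\mathcal K .$$
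As $H$ is $\bar X$-bounded, there are $i<j$ such that $b_i$ and $b_j$ lie in the same translate of $\bar X$. Then $b=b_i-b_j\in H\cap2\bar X$. Write $a_i=e+x$ with $e\in E$ and $x\in\bar X$. Modulo $H$,
$$xb=a_ib_i-a_ib_j-eb\equiv u .$$
So $u\in H+\bar X(H\cap 2\bar X)$. ∎

## 4. The additive input

The next lemma is a variant of the classical Bogolyubov–Følner argument with the function $\mu(D\cap(D+x))$. Taking a supremum over all functions of a similar kind makes the resulting subgroup canonical. This is what handles arbitrary parameter sets.

**Lemma 6.** *Let $D$ be a symmetric subset of an abelian group $G$. Suppose that $2D$ is $D$-bounded and that countably many translates of $D$ cover $G$. Then $4D$ contains a subgroup $N_D$ of index at most $2^{\aleph_0}$ in $G$ which is preserved by every automorphism of $G$ that preserves $D$.*

*Proof.* Let $\mathcal M$ be the set of translation-invariant, finitely additive measures $\mu:\mathcal P(G)\to[0,\infty]$ with $\mu(D)=1$. Such a measure exists for every nonempty subset of an abelian group. This is the supramenability of abelian groups; see [Ro] and [W, Chapter 12].

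Fix $\mu\in\mathcal M$. Sums of $D$-bounded sets are $D$-bounded, and $D$-bounded sets have finite measure. So bounded real functions with $D$-bounded support can be integrated. Factoring out null functions and completing gives a real Hilbert space $L^2(\mu)$. The group $G$ acts on it isometrically by $(\tau_gf)(y)=f(g+y)$.

If $Z$ is $D$-bounded and $(a_x)$ is a norm-bounded family in a Hilbert space, the Riesz representation theorem gives a vector $\int_Z a_x\,d\mu(x)$ whose inner product with any $v$ is $\int_Z\langle a_x,v\rangle\,d\mu(x)$.

Let $\mathcal B$ be the set of functions $f:G\to\mathbb R$ with $D$-bounded support that can be written
$$f(x+y)=\langle a_x,b_y\rangle\qquad(x,y\in G)$$
for norm-bounded families $(a_x)$, $(b_y)$ in some real Hilbert space. It is closed under translations, linear combinations (use direct sums) and products (use tensor products). We need three observations. In the first two, $f\in\mathcal B$ is represented as above and supported in a $D$-bounded set $Y$, and $Z=Y+D$.

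**(a)** *The orbit of $f$ in $L^2(\mu)$ has at most $2^{\aleph_0}$ elements.*

Define a bounded linear map $\Phi$ into $L^2(\mu)$ by $(\Phi v)(y)=1_Z(y)\langle v,b_y\rangle$. For any finite orthonormal family $(e_i)$, Bessel's inequality gives
$$\sum_i\|\Phi e_i\|^2\le\mu(Z)\sup_y\|b_y\|^2 .$$
So $\Phi$ vanishes on all but countably many vectors of an orthonormal basis. Its range is therefore separable, and has at most $2^{\aleph_0}$ elements. For $x\in D$ we have $\tau_xf=\Phi a_x$. Since countably many translates of $D$ cover $G$, (a) follows.

**(b)** *If $f\ge0$ and $\nu\in\mathcal M$, then $\int f\,d\mu\le\mu(Z)\int f\,d\nu$.*

Indeed,
$$\int f\,d\mu=\int_D\!\int_Z f(x+y)\,d\mu(x)\,d\nu(y)=\int_Z\!\int_D f(x+y)\,d\nu(y)\,d\mu(x)\le\mu(Z)\int f\,d\nu .$$
The interchange is valid because both double integrals equal $\big\langle\int_Za_x\,d\mu(x),\int_Db_y\,d\nu(y)\big\rangle$.

**(c)** *Some $\varphi\in\mathcal B$ satisfies $0\le\varphi\le1_{2D}$ and $\int\varphi\,d\mu>0$.*

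Take $\varphi(x)=\mu(D\cap(D+x))$. Then $0\le\varphi\le 1_{2D}$ and $\varphi(x+y)=\langle1_{D+x},1_{D-y}\rangle$. The vector $w=\int_D1_{D+x}\,d\mu(x)$ satisfies $\langle w,1_{2D}\rangle=1$. Hence
$$0<\|w\|^2=\int_D\!\int_D\varphi(x-y)\,d\mu(x)\,d\mu(y)\le\int\varphi\,d\mu .$$

Now let $\mathcal F=\{f\in\mathcal B:0\le f\le1_{2D}\}$, ordered pointwise. It is directed, since $f+f'-ff'\in\mathcal F$ dominates $f$ and $f'$. For $f\le f'$ in $\mathcal F$ we have
$$\|f'-f\|^2\le\int f'\,d\mu-\int f\,d\mu,$$
and these integrals are at most $\mu(2D)$. So $\mathcal F$ is a Cauchy net in $L^2(\mu)$. Its limit $\xi$ is nonzero, because $\langle\xi,1_{2D}\rangle\ge\int\varphi\,d\mu>0$. Define
$$N_D=\{g\in G:\tau_g\xi=\xi\}.$$

The vector $\xi$ is the limit of a sequence from $\mathcal F$, and $N_D$ contains the intersection of the stabilisers of its terms. By (a), the index of $N_D$ is at most $(2^{\aleph_0})^{\aleph_0}=2^{\aleph_0}$.

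If $g\notin4D$, then $f$ and $\tau_gf$ have disjoint supports for every $f\in\mathcal F$. So $\tau_g\xi\perp\xi$, and $g\notin N_D$. Thus $N_D\subseteq 4D$.

Finally, $g\in N_D$ if and only if $\lim_{f\in\mathcal F}\int(\tau_gf-f)^2\,d\mu=0$. The integrands are nonnegative members of $\mathcal B$ supported in the fixed set $2D\cup(2D-g)$. By (b), applied in both directions, this condition does not depend on $\mu\in\mathcal M$. So $N_D$ is determined by the pair $(G,D)$ alone, and is preserved by the automorphisms of that pair. ∎

To pass from invariance to type-definability we use the usual argument with thick sets (cf. [G] and [KR, Fact 2.2]).

*Proof of Proposition 5.* Let $\mathcal D$ be the family of $A$-definable sets $D=-D\subseteq2\bar X$ such that every infinite sequence $(x_i)$ in $\bar X$ has $x_i-x_j\in D$ for some $i<j$. This family is small and contains $2\bar X$. By Ramsey's theorem it is closed under finite intersections. Put $P=\bigcap\mathcal D$.

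We claim that every $A$-invariant additive subgroup $L$ of bounded index contains $P$. Let $g\in P$, and let $Y$ be $A$-definable with $g\in Y\subseteq 2\bar X$. The set $2\bar X\setminus(Y\cup-Y)$ omits $g$, so it is not in $\mathcal D$. Hence some infinite sequence in $\bar X$ has $x_i-x_j\in Y\cup-Y$ for all $i<j$. By saturation, some sequence with more than $[\bar R:L]$ terms has this property for all such $Y$ at once. Two of its terms have difference $z\in L$, and one of $\pm z$ realises $\operatorname{tp}(g/A)$. As $L$ is $A$-invariant, $g\in L$. This proves the claim.

Each $D\in\mathcal D$ contains $0$, as a constant sequence shows. Also $\bar X$ is $D$-bounded, since otherwise we could choose $x_n\in\bar X\setminus\bigcup_{i<n}(x_i+D)$ for every $n$. So, by Lemma 4, Lemma 6 applies in $(\bar R,+)$ to each $D\in\mathcal D$, and also to $\bar X$. The group
$$H=\bigcap_{D\in\mathcal D}N_D$$
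is $A$-invariant and has bounded index. For every $L$ as in the claim,
$$H\subseteq\bigcap_{D\in\mathcal D}4D=4P\subseteq L .$$
So $H$ is the smallest such group. Taking $L=H$ shows that $H=4P$, which is $A$-type-definable. Taking $L=N_{\bar X}$ gives $H\subseteq4\bar X$. ∎

This completes the proof of Theorem 1.

## 5. The locally compact model

This step is the standard construction of the logic topology (cf. [K, Section 3]). We include it for completeness.

*Proof of Corollary 2.* Take $A=M$, put $J=\bar R^{00}_M$, and let $\pi:\bar R\to S=\bar R/J$ be the quotient map. Let $\mathcal V$ be the family of symmetric $M$-definable sets $V$ with
$$J\subseteq V\subseteq4\bar X+\bar X\cdot2\bar X .$$
It is directed, and by Theorem 1 it is nonempty with intersection $J$.

*Topology.* Since $J$ is an ideal, saturation gives, for each $V\in\mathcal V$ and each $n$, some $V'\in\mathcal V$ with $2V'\cup\bar X_nV'\cup V'\bar X_n\subseteq V$. So the sets $\pi(V)$ form a neighbourhood basis at $0$ for a ring topology on $S$. Moreover,
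$$\pi^{-1}(\pi(V'))=V'+J\subseteq V. \tag{1}$$
Hence $S$ is Hausdorff, and $h^{-1}(\pi(V'))\subseteq4X+X\cdot2X$.

*Compactness and density.* Choose representatives $a\in\bar X_n$ for the boundedly many points of $\pi(\bar X_n)$. For any choice of $V_a\in\mathcal V$, the sets $a+V_a$ cover $\bar X_n$, so by saturation finitely many of them do. Thus each $\pi(\bar X_n)$ is compact. It follows that $S$ is locally compact and $h(X)$ is relatively compact.

Taking all $V_a$ equal to one $V$ gives a cover of $\bar X_n$ by finitely many translates of $V$. As $M\prec\mathfrak C$, the translating elements can be chosen in $X_n$. So $h(R)$ is dense in $S$.

*Definability.* Let $C\subseteq U$ with $C$ compact and $U$ open. Choose $V\in\mathcal V$ with $C+\pi(3V)\subseteq U$. Cover $C$ by finitely many sets $\pi(r_i+V)$ with $r_i\in R$, each meeting $C$. Then $Y=R\cap\bigcup_i(r_i+2V)$ is definable in $M$, and $h^{-1}(C)\subseteq Y\subseteq h^{-1}(U)$.

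*Universality.* Let $f:R\to S'$ be a definable locally compact model, and let $O$ be a neighbourhood of $0$ in $S'$. Choose an open $U\ni0$ with $4U+4U\cdot4U\subseteq O$, and a compact symmetric neighbourhood $C\subseteq U$ of $0$. Definability of $f$ gives a symmetric definable $D\subseteq2X$ with
$$f^{-1}(C)\cap2X\subseteq D\subseteq f^{-1}(U).$$
As $f(X)$ is relatively compact, $X$ is $D$-bounded. So Lemma 6 applies to $\bar D$, and $H\subseteq N_{\bar D}\subseteq4\bar D$. Therefore
$$J=H+HH\subseteq4\bar D+4\bar D\cdot4\bar D .$$
By (1), $f$ maps the $h$-preimage of some neighbourhood of $0$ into $O$. Since $O$ was arbitrary, $f=g\circ h$ for a continuous homomorphism $g$ defined on the dense subring $h(R)$. The locally compact group $(S',+)$ is complete, so $g$ extends uniquely to a continuous ring homomorphism $S\to S'$. ∎

## References

[G] J. Gismatullin, *Model theoretic connected components of groups*, Israel J. Math. 184 (2011).

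[GJK] J. Gismatullin, G. Jagiella and K. Krupiński, *Bohr compactifications of groups and rings*, arXiv:2011.04822.

[HKP] E. Hrushovski, K. Krupiński and A. Pillay, *Amenability, connected components, and definable actions*, arXiv:1901.02859.

[K] K. Krupiński, *Locally compact models for approximate rings*, arXiv:2203.05609.

[KM] K. Krupiński and S. Machado, *On the structure of approximate rings*, arXiv:2604.04581.

[KP] K. Krupiński and A. Pillay, *Amenability, definable groups, and automorphism groups*, arXiv:1612.07560.

[KR] K. Krupiński and T. Rzepecki, *Generating ideals by additive subgroups of rings*, arXiv:2012.04389.

[Ma] J.-C. Massicot, PhD thesis, Université de Lyon, 2018.

[MW] J.-C. Massicot and F. O. Wagner, *Approximate subgroups*, arXiv:1406.6007.

[Ro] J. M. Rosenblatt, *Invariant measures and growth conditions*, Trans. Amer. Math. Soc. 193 (1974), 33–53.

[W] S. Wagon, *The Banach–Tarski Paradox*, Cambridge University Press, 1985.
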